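# The Smale Conjecture for lens spaces and prism manifolds, by level curves

Claude

*Autonomous unpublished manuscript*

## Preface

A closed 3-manifold $M$ with a metric of constant positive curvature is called *elliptic*. The Smale Conjecture for $M$ says that the inclusion $\mathrm{Isom}(M)\to\mathrm{Diff}(M)$ is a homotopy equivalence. Hatcher [H2] proved it for $S^3$. Building on this, Hong, Kalliongis, McCullough and Rubinstein [HKMR] proved it for two families:

1. the elliptic 3-manifolds that contain a geometrically incompressible Klein bottle;
2. the lens spaces $L(m,q)$ with $m\ge 3$.

We give a single short proof for both families. Like [HKMR], it assumes Hatcher's theorem and the classical theory of surfaces and Haken manifolds. It never puts a family of diffeomorphisms in general position, and it uses no geometric analysis. It also requires no prior knowledge of the mapping class groups of these manifolds.

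| Proof | Manifolds | Principal further tools |
|---|---|---|
| [HKMR] | families 1 and 2, separately | mapping class groups, parameterized singularity theory, the Rubinstein–Scharlemann graphic |
| Bamler–Kleiner [BK1, BK2] | all elliptic manifolds | existence, uniqueness and stability of singular Ricci flow |
| Ketover–Liokumovich [KL] | family 2 and $\mathbb{RP}^3$ | min-max theory, the Lawson conjecture, the multiplicity one theorem |
| this paper | families 1 and 2, together | Sard's theorem, Euler's formula |

# 1. The Smale Conjecture

## 1.1 The theorem and earlier work

**Theorem 1.1.1.** *Let $M$ be an elliptic 3-manifold that contains a geometrically incompressible Klein bottle or is a lens space $L(m,q)$ with $m\ge3$. Then $\mathrm{Isom}(M)\to\mathrm{Diff}(M)$ is a homotopy equivalence.*

The statement on path components goes back to Rubinstein [R], Bonahon [B] and others. Ivanov [I2] proved the theorem for most of the Klein bottle manifolds, by intersecting a moving Klein bottle with the tori surrounding a fixed one. McCullough and Rubinstein [MR] extended his method. For lens spaces, [HKMR] compares two sweepouts by tori, following Rubinstein and Scharlemann [RS]. Much of the work there goes into controlling tangencies in families.

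We borrow several ideas.

- Passing from diffeomorphisms to a space of surfaces is standard; see [I2, JM, KL].
- Our tight tori are Li's surfaces "irreducible with respect to a sweepout" [L], without his genericity condition. The labels in Section 3.3 follow his one-parameter version of the labels in [RS].
- Lemma 3.2.1 was suggested by the Euler characteristic counts for flattened surfaces in [HKMR, Proposition 4.6.2 and Lemma 5.9.2].
- The inductions over skeleta in Chapter 4 are in the manner of [H3, BK1].

The new points are that Lemma 3.2.1 allows arbitrarily degenerate tangencies, and that the usable tori of *every* sweepout form a nonempty open interval. No result of [HKMR] is used.

## 1.2 Outline of the proof

Chapter 2 reduces the theorem to determining the homotopy type of a space $\mathcal S$ of Heegaard tori or Klein bottles. A Klein bottle is studied through its preimage, which is a Heegaard torus in a lens space.

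Chapter 3 examines the curves in which a Heegaard torus meets the standard level tori. The torus is *good* if one of these curves generates the fundamental group, or if, apart from some disks, it resembles a level. The good tori of a sweepout form an interval, so a partition of unity selects one continuously. For a Klein bottle, symmetry places its preimage in this interval. Thus $\mathcal S$ may be replaced by the space of good surfaces.

Chapter 4 determines the homotopy type of that space. A good surface contains either a curve or a subsurface that can be held in place while the rest is straightened in a Haken manifold.

# 2. Spaces of diffeomorphisms and surfaces

## 2.1 Known results

All spaces have the $C^\infty$ topology, and submanifolds are unparameterized. "Equivalence" means weak homotopy equivalence, and "contractible" means weakly contractible. This suffices because $\mathrm{Diff}(M)$ has the homotopy type of a CW complex [P2]. A surface in a Seifert-fibered manifold is *vertical* if it is a union of fibers.

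**(F1) Isotopy extension** [C, P1]. The maps from a diffeomorphism group to the spaces of embeddings and of images of a compact submanifold are fibrations. In particular, a family of submanifolds parameterized by a disk can be made constant by a family of ambient diffeomorphisms. We use this freely, along with uniqueness of collars and tubular neighborhoods.

**(F2) Surfaces** [Sm, EE, G]. For a flat torus or Klein bottle, the inclusion of the affine group in the diffeomorphism group is an equivalence. We also use the following standard consequences of these papers.

- The space of proper arcs with given endpoints in a surface has contractible components.
- The spaces of circles in a plane, of essential circles in an open annulus, and of one-sided circles in an open Möbius band are contractible.
- The spaces of circles in $S^2$, of one-sided circles in $\mathbb{RP}^2$, and of $n$-tuples of disjoint circles of a given slope in a flat torus are equivalent to their subspaces of geodesics.

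**(F3) Hatcher and Ivanov** [H1, H2, I1]; see [H3, Theorems 1 and 2]. Let $N$ be a compact orientable irreducible 3-manifold with nonempty boundary. The components of $\mathrm{Diff}(N\text{ rel }\partial N)$ are contractible, and for a solid torus there is only one. The space of systems of disjoint proper disks or incompressible annuli with given boundary has contractible components. For disks it has at most one component.

**(F4) Waldhausen** [W1, W2]; see also [J, Chapter VI].

- An incompressible torus in the interior of $T^2\times I$ cuts it into two products.
- An orientation-preserving diffeomorphism of an orientable $I$-bundle over a torus or Klein bottle is isotopic to the identity if it is homotopic to the identity.
- An incompressible annulus in a compact orientable Seifert-fibered manifold is boundary parallel, isotopic to a vertical annulus, or isotopic to an annulus transverse to the fibers.

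We record two consequences.

**Lemma 2.1.1.** *Let $N$ be the orientable $I$-bundle over a torus or Klein bottle $\Sigma$, so that $T^2\times I$ is $N$ or its double cover. The surfaces in the interior of $N$ whose preimage in $T^2\times I$ is an incompressible torus form a contractible space.*

*Proof.* By (F4), $N$ is a tubular neighborhood of any such surface. The space is therefore $\mathrm{Diff}(N)/\mathrm{Diff}(N,\Sigma)$. Both groups contain the group $A\cong\mathrm{Diff}(\Sigma)\times\{\pm1\}$ of bundle automorphisms that are isometric on fibers.

By (F4), $A\to\mathrm{Diff}(N)$ is bijective on components. By (F3), restriction to $\partial N$ is injective on $\pi_i\mathrm{Diff}(N)$ for $i\ge1$. Thus these groups vanish for $i\geq 2$, and a loop of diffeomorphisms is determined by its trace in the center of $\pi_1N$. The same is true of $A$, which realizes every central element by (F2). So $A\to\mathrm{Diff}(N)$ is an equivalence.

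The product case shows that $\mathrm{Diff}(T^2\times I\text{ rel }T^2\times0)$ is contractible. Cutting along $\Sigma$, we conclude that $A\to\mathrm{Diff}(N,\Sigma)$ is also an equivalence. ∎

**Lemma 2.1.2.** *Let $N$ be a compact orientable Seifert-fibered manifold with nonempty boundary. Consider the systems of disjoint proper annuli bounded by a given finite set of fibers. The inclusion of the vertical systems in all systems is an equivalence.*

*Proof.* Cutting along one annulus at a time reduces this, by (F1), to a single annulus. It is incompressible, since fibers have infinite order in $\pi_1N$. Vertical annuli correspond to arcs in the base that miss the cone points. So both spaces have contractible components, by (F2) and (F3).

An annulus bounded by fibers is not isotopic to one transverse to the fibers, so by (F4) it is isotopic to a vertical one. By (F2), the resulting motion of its boundary is homotopic to a motion through fibers, which a fiber-preserving isotopy undoes. This proves surjectivity on components.

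If two vertical annuli are isotopic with fixed boundary, their arcs have lifts with common endpoints in the universal cover of the base orbifold. An innermost bigon between lifts embeds in the base and contains no cone point. Removing such bigons gives an isotopy of the arcs, which proves injectivity. ∎

## 2.2 The manifolds

An elliptic manifold containing a geometrically incompressible Klein bottle is a lens space $L(4n,2n-1)$ or a prism manifold [R]. Here we count quaternionic manifolds as prism manifolds. By the classification of spherical space forms [Sc, §4], we may take $M=S^3/G$, with $S^3\subset\mathbb C^2$, in one of two forms. Put
$$G_0=\langle\mathrm{diag}(\zeta,\zeta^q)\rangle,\qquad \zeta=e^{2\pi i/m},\quad m\ge3,\qquad L=S^3/G_0 .$$

- *Lens case:* $G=G_0$ and $M=L$.
- *Prism case:* $G$ is nonabelian and contains $G_0$ with index 2. The elements of $G-G_0$ interchange the two coordinate circles, and $M=L/\tau$ for a free involution $\tau$.

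The function $h=|z|^2-|w|^2$ descends to $L$. Its *levels* are the tori $P_t=h^{-1}(t)$ with $|t|<1$, and its *cores* are the circles $C_\pm=h^{-1}(\pm1)$. Put $C=C_-\cup C_+$ and $L^\circ=L-C$. Rescaling $z$ and $w$ defines a projection $p\colon L^\circ\to P_0$, and $(p,h)$ identifies $L^\circ$ with $P_0\times(-1,1)$. In the prism case, $p\tau=\tau p$ and $h\tau=-h$.

Let $\Sigma$ and $M^\circ$ be the images of $P_0$ and $L^\circ$ in $M$. Then $\Sigma$ is a flat torus or Klein bottle, and $M^\circ$ is an open $I$-bundle over it.

Put $H=H_1(L^\circ)\cong\mathbb Z^2$. The meridians $\mu_\pm\in H$ of the cores satisfy
$$|\mu_-\cdot\mu_+|=m,\qquad \pi_1L=H/\langle\mu_-,\mu_+\rangle .$$
A *slope* is a primitive element of $H$, up to sign. It is *generating* if it generates $\pi_1L$. The straight circles of a generating slope $\sigma$ in the levels, together with the cores, form a Seifert fibering of $L$ over $S^2$. In this fibering $C_\pm$ has multiplicity $|\sigma\cdot\mu_\pm|$.

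## 2.3 Reductions

Let $\mathcal D\subset\mathrm{Diff}(M)$ and $\mathcal I\subset\mathrm{Isom}(M)$ be the subgroups preserving $G_0\subset\pi_1M$. They are unions of components, and it suffices to prove that $\mathcal I\to\mathcal D$ is an equivalence.

Indeed, they are the whole groups unless we are in the prism case and $G$ has a second cyclic subgroup of index 2. In that case the classification gives $G=Q_8\times\mathbb Z/n$ with $n$ odd, the factors acting by quaternion multiplication on opposite sides. The binary tetrahedral group normalizes $G$ and permutes its three subgroups of index 2 transitively. So every coset of $\mathcal D$ contains an isometry.

Define
$$\mathcal S=\{f(\Sigma):f\in\mathcal D\},\qquad\mathcal O=\{f(\Sigma):f\in\mathcal I\}.$$

**Proposition 2.3.1.** *If $\mathcal O\to\mathcal S$ is an equivalence, then so is $\mathcal I\to\mathcal D$.*

*Proof.* By (F1), it is enough to show that the inclusion of stabilizers $\mathrm{Isom}(M,\Sigma)\to\mathrm{Diff}(M,\Sigma)$ is an equivalence.

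Restriction $r\colon\mathrm{Diff}(M,\Sigma)\to\mathrm{Diff}(\Sigma)$ is a fibration onto a union of components. An element of its kernel has a lift to $L$ fixing $P_0$ pointwise. This lift preserves the sides of $P_0$, because $\mu_-\ne\pm\mu_+$. Since $\Sigma$ cuts $M$ into solid tori, the kernel is contractible by (F3).

An affine map in the image of $r$ lifts to an affine map of the torus $|z|=|w|$ in $S^3$ that permutes its two meridian slopes. The lift is therefore the restriction of a unique element of $\mathrm O(4)$. This element normalizes $G$, because it does so on the torus, which spans $\mathbb R^4$. Hence $r$ maps $\mathrm{Isom}(M,\Sigma)$ isomorphically onto the affine maps in its image. Now apply (F2). ∎

We call $q\equiv\pm1\pmod m$ the *Hopf case*. In this case we replace $w$ by $\bar w$ if necessary, so that $G_0$ consists of scalars. The Hopf fibering of $S^3$ then descends to a circle bundle $L\to S^2$. Its slope is generating, and we call it the *Hopf slope*.

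**Lemma 2.3.2.**

1. *If a generating slope $\sigma$ satisfies $|\sigma\cdot\mu_-|=|\sigma\cdot\mu_+|$, then we are in the Hopf case and $\sigma$ is the Hopf slope.*
2. *Outside the Hopf case, $\mathcal O=\{\Sigma\}$.*
3. *In the Hopf case, the Hopf fibering makes $M$ a circle bundle over $S^2$ (lens case) or $\mathbb{RP}^2$ (prism case), and $\mathcal O$ consists of the preimages of the closed geodesics.*

*Proof.* (1) The slope is parallel to $\mu_-\pm\mu_+$, so a straight circle of slope $\sigma$ lifts to orbits of one of the groups $\{\mathrm{diag}(\lambda,\lambda^{\pm1})\}$. Its preimage is connected, since $\sigma$ is generating. Thus $G_0$ lies in that group. Only one sign is possible, as $m\ge3$.

(2) The coordinate planes are nonisomorphic irreducible real representations of $G_0$, so the normalizer of $G_0$ permutes them.

(3) The normalizer of $G_0$ consists of complex linear and antilinear maps. It therefore preserves the Hopf fibering and acts isometrically on $S^2$. In the prism case, an element of $G-G_0$ is antilinear because $G$ is nonabelian. It preserves no fiber, since it would have a fixed point on that fiber. So it covers the antipodal map. It is then a scalar multiple of $(z,w)\mapsto(-\bar w,\bar z)$, and commutes with $\mathrm{SU}(2)$. In both cases $\mathrm{SU}(2)$ acts on $M$, and it is transitive on the closed geodesics of the base. ∎

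# 3. Level curves of Heegaard tori

## 3.1 Tight tori and good tori

This section introduces two conditions on a Heegaard torus $Q\subset L$, and states the main result of the chapter.

A *level curve* of $Q$ is a circle component of some $Q\cap P_t$ along which the intersection is transverse. Distinct level curves are disjoint. A level curve persists under small changes of $Q$ and $t$. By Sard's theorem, we may therefore move it to a nearby level transverse to any given finite set of surfaces. A circle in a surface is *trivial* if it bounds a disk there, and *essential* otherwise.

**Definition 3.1.1.** The torus $Q$ is *tight* if every level curve that is trivial in its level is trivial in $Q$.

A *cap* is a disk in $Q$ bounded by a level curve that is trivial in its level. Suppose that finitely many disjoint caps contain $Q\cap C$ in their interiors. The closure $S\subset L^\circ$ of their complement is called a *body*. The map $H_1(S)\to H$ kills the boundary circles, so it induces $\psi\colon H_1(Q)\to H$.

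**Definition 3.1.2.** The torus $Q$ is *nearly level* if it has a body for which $\psi$ is injective. It is *good* if it is nearly level or has a level curve of generating slope.

Both kinds of goodness are open conditions.

**Theorem 3.1.3.** *For every $f\in\mathrm{Diff}(L)$, the set of $s$ for which $f(P_s)$ is good is a nonempty open interval.*

The proof ends in Section 3.4. We begin with two elementary lemmas.

**Lemma 3.1.4.** *Let $F$ be a torus transverse to a Heegaard torus $P$. A circle of $F\cap P$ that is trivial in $F$ and essential in $P$ is a meridian of a solid torus bounded by $P$.*

*Proof.* All such circles are parallel in $P$, so consider one that is innermost in $F$. The other intersection circles in its disk are trivial in $P$. The part of the disk adjacent to its boundary then shows that the circle is null-homologous in one of the solid tori. ∎

**Lemma 3.1.5.** *A good torus is tight. All its level curves of generating slope have the same slope.*

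*Proof.* A level curve essential in $Q$ lies in every body. If $Q$ is nearly level, the curve is therefore nonzero in $H$. If $Q$ has a generating level curve $c$, then every level curve essential in $Q$ is parallel to $c$ in $Q$, and so is nontrivial in $\pi_1L$. Either way $Q$ is tight.

Let $c,c'$ be generating level curves. We may assume that they lie in distinct levels $P_t,P_{t'}$ transverse to $Q$. A circle of $Q\cap(P_t\cup P_{t'})$ that is trivial in $Q$ is null-homotopic in $L$. It cannot be parallel in its level to $c$ or $c'$, so it is trivial in its level.

The remaining circles have the slope of $c$ or $c'$, according to their level. They cut $Q$ into annuli, one of which joins $P_t$ to $P_{t'}$. Delete from this annulus the disks bounded by trivial intersection circles. What remains lies between the two levels, and is a homology between the two slopes. ∎

## 3.2 Crossing a critical level

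The next lemma takes the place of general position. It makes no assumption on the critical points of $h|_F$.

**Lemma 3.2.1.** *Let $F\subset L$ be a smoothly embedded torus, and let $|t|<1$. If $a<t<b$ are regular values of $h|_F$ sufficiently close to $t$, then*
$$|c\cdot d|\le2$$
*in $H$, for all circles $c$ of $F\cap P_a$ and $d$ of $F\cap P_b$.*

*Proof.* **Step 1: Express the intersection numbers by a graph in $F$.**

Orient $F$ and $P_0$, and let $J$ be the Jacobian of $p$ on $F\cap L^\circ$. Where $F$ is tangent to a level, $J\ne0$. So the compact set $Z=F\cap P_t\cap\{J=0\}$ lies in the 1-manifold of transverse points of $F\cap P_t$. Cover $Z$ by the interiors of finitely many disjoint compact arcs and circles in this 1-manifold.

Near the projection of each arc, choose oriented coordinates $(x,y)$ on $P_0$ in which the arc is $[0,1]\times\{0\}$. Near the arc, $F$ is a graph $y=g(x,h)$. Choose the directions so that $(x,h)$ are oriented coordinates on $F$. Then $J$ has the sign of $\partial g/\partial h$.

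Put $F_{ab}=F\cap h^{-1}[a,b]$. For $a,b$ near $t$, each arc determines a *box* $[0,1]\times[a,b]$ in $F_{ab}$. Each of the chosen circles determines an annular component of $F_{ab}$, which we also call a box. If $a,b$ are near enough to $t$, the boxes are disjoint and:

- $J\ne0$ on the rest of $F_{ab}$, and on the sides $x=0,1$ of the boxes;
- two distinct points of $F_{ab}$ with the same image under $p$ lie in one box, away from its sides.

The first assertion follows from compactness. For the second, consider a convergent sequence of such pairs as $a,b\to t$. Since $p$ is injective on $P_t$, the two points have a common limit. The map $p|_F$ is not locally injective there, so the limit lies in $Z$.

Call the circles of $\partial F_{ab}$ *lower* or *upper* according as they lie in $P_a$ or $P_b$. Orient them so that the tangent, followed by the gradient of $h|_F$, is a positive basis. In a box, this is the direction of increasing $x$.

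The projections of a lower and an upper circle can meet only through a common box. The two ends of an annular box are homologous, so such a box contributes nothing to intersection numbers. A rectangular box contributes the intersection number of the graphs of $g(\cdot,a)$ and $g(\cdot,b)$. With a fixed sign convention, this is
$$\tfrac12\bigl(\operatorname{sign}J|_{x=1}-\operatorname{sign}J|_{x=0}\bigr).$$
When this number is nonzero, draw the *edge* $x=\frac12$ in the box, and give it this number as its *weight*. Then:

(i) the intersection number of a lower and an upper circle is the total weight of the edges joining them;

(ii) along each boundary circle, the weights alternate between $+1$ and $-1$.

Property (ii) holds because $J$ keeps its sign between boxes.

**Step 2: Apply Euler's formula.**

Suppose that $k=|c\cdot d|>0$. By (i), $c$ and $d$ lie in one component of $F_{ab}$. Collapse each boundary circle of this component to a vertex. We obtain a bipartite graph in a sphere or torus.

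Call a vertex *essential* if its circle is nonzero in $H$. The essential lower circles represent $\pm c$, and the essential upper circles represent $\pm d$. The sums of the lower and of the upper circles are equal in $H$. Since $c$ and $d$ are independent, both sums vanish. So there are $\alpha\ge2$ essential lower vertices and $\beta\ge2$ essential upper vertices.

Let $\Gamma$ be the subgraph spanned by the essential vertices. By (i), each lower vertex of $\Gamma$ is joined to each upper vertex with total weight $\pm k$. Call an edge *minor* if its weight has the opposite sign to this total. If $\Gamma$ has $E$ edges, of which $E_0$ are minor, then
$$E=k\alpha\beta+2E_0 .$$

Consider a face of $\Gamma$ that is a disk with two sides, and let $v$ be its lower vertex. The sides are distinct edges, because $\Gamma$ is connected and has at least four vertices. The edges of the full graph that leave $v$ between these sides are exactly those joining $v$ to the inessential vertices inside the face. Their total weight is zero by (i), so their number is even. By (ii), the two sides have opposite weights. Thus one of them is minor.

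It follows that the number $f_2$ of two-sided disk faces is at most $2E_0$. Let $f_4$ be the number of other disk faces. Each has at least four sides, so $2f_2+4f_4\le2E$. Hence $f_2+f_4\le E/2+E_0$. Faces that are not disks have nonpositive Euler characteristic, and therefore
$$0\le\alpha+\beta-E+f_2+f_4\le\alpha+\beta-\tfrac12k\alpha\beta .$$
This gives $k\le2/\alpha+2/\beta\le2$. ∎

## 3.3 Finding tight tori

Fix $f\in\mathrm{Diff}(L)$, and write
$$u=h\circ f^{-1},\qquad Q_s=f(P_s),\qquad X_s=\{u\le s\},\qquad Y_s=\{u\ge s\}.$$
We identify each $H_1(Q_s)$ with $H'=H_1(f(L^\circ))$.

**Proposition 3.3.1.** *There are numbers $-1\le s_X<s_Y\le1$ such that $Q_s$ is tight for $s_X<s<s_Y$, and is not tight for $s\notin[s_X,s_Y]$.*

*Proof.* Label $s$ with $X$ if some level curve of $Q_s$ is trivial in its level and is a meridian of $X_s$. Call such a curve an *$X$-curve*. Define the label $Y$ and $Y$-curves similarly. By Lemma 3.1.4, $Q_s$ is tight exactly when $s$ is unlabeled. No $s$ has both labels, because distinct level curves are disjoint and the two meridians intersect.

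We claim:

(†) *If $P_t$ contains an $X$-curve $c$ of $Q_s$, and $P_t$ is transverse to $Q_a$ with $a<s$, then $P_t$ contains an $X$-curve of $Q_a$.*

Indeed, $c$ is nonzero in $H_1(Y_a)$. Take the disk that $c$ bounds in $P_t$, and the component of its intersection with $Y_a$ that contains $c$. Some other boundary circle of this component is nonzero in $H_1(Y_a)$. That circle is essential in $Q_a$, trivial in $P_t$, and not a meridian of $Y_a$. Lemma 3.1.4 gives (†). The symmetric statement holds for $Y$.

Thus the values labeled $X$ form an initial segment of $(-1,1)$, and those labeled $Y$ form a final segment. Let $s_X\le s_Y$ be their inner endpoints, with $s_X=-1$ or $s_Y=1$ if the segment is empty. Suppose for contradiction that $s_X=s_Y=s$.

*Case 1: $|s|<1$.* Choose $X$-curves $c_n\subset Q_{s_n}\cap P_{t_n}$ and $Y$-curves $d_n\subset Q_{s'_n}\cap P_{t'_n}$, with $s_n\uparrow s$ and $s'_n\downarrow s$. Their projections to $Q_s$ intersect, so the distance between $c_n$ and $d_n$ tends to zero. After passing to a subsequence, $t_n$ and $t'_n$ have a common limit $t$.

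If $t=\pm1$, both curves eventually lie in any given neighborhood of $Q_s\cap C_\pm$. This is a compact subset of a smooth circle, so it has a neighborhood in $f(L^\circ)$ that is a solid torus or a disjoint union of balls. Such a neighborhood cannot contain the two independent classes $c_n,d_n\in H'$.

So $|t|<1$. Choose regular values $a<s<b$ of $u|_{P_t}$, close to $s$. For large $n$, the level $P_{t_n}$ is transverse to $Q_a$, and their intersection is isotopic in $Q_a$ to $P_t\cap Q_a$. By (†), $P_t\cap Q_a$ contains a meridian of $X_a$. Likewise $P_t\cap Q_b$ contains a meridian of $Y_b$. Lemma 3.2.1, applied to the torus $f^{-1}(P_t)$ at height $s$, gives $m\le2$. This is a contradiction.

*Case 2: $|s|=1$.* By symmetry we may take $s=-1$, so that every value is labeled $Y$. A meridian of $Y_r$ is nonzero in $H_1(X_r)$, so it projects onto the core $f(C_-)$ of $X_r$. Since $h$ is constant on each $Y$-curve, letting $r\to-1$ shows that $h$ is constant on $f(C_-)$.

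If $f(C_-)$ is a component of $C$, then $Q_r$ is nearly level, with no caps, for $r$ near $-1$. Otherwise $f(C_-)$ lies in a level $P_t$, and $u|_{P_t}$ has a minimum along it that is nondegenerate in the normal direction. For $r$ near $-1$, the torus $Q_r$ then has level curves parallel to $f(C_-)$, and these generate $\pi_1L$. In both situations $Q_r$ is tight by Lemma 3.1.5, again a contradiction. ∎

## 3.4 From tight to good

Goodness is an open condition and implies tightness. So the next proposition completes the proof of Theorem 3.1.3, with $(s_X,s_Y)$ as the interval.

**Proposition 3.4.1.** *If $s_X<s<s_Y$, then $Q=Q_s$ is good.*

*Proof.* Assume that $Q$ has no generating level curve. We show that it is nearly level.

**Step 1: Cut $Q$ into thin pieces.** We claim that finitely many transverse levels cut $Q$ into connected pieces $S$, each of one of two types:

(a) $S$ lies in a ball in $f(L^\circ)$;

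(b) $S\subset L^\circ$, and $H_1(S)\to H'$ is the composite of $H_1(S)\to H$ with some homomorphism $\varphi\colon H\to H'$.

The torus $Q$ contains neither core, since otherwise the nearby level curves would be parallel to that core, and so would be generating. Hence $Q\cap C$ lies in finitely many disjoint arcs of $C\cap f(L^\circ)$. Pieces with heights sufficiently near $\pm1$ are therefore of type (a).

Now fix $|t|<1$. Choose regular values $a,b$ of $u|_{P_t}$ with $s_X<a<s<b<s_Y$, and let $N$ be a component of $P_t\cap u^{-1}[a,b]$. As for any connected subsurface of a torus, the image of $H_1(N)\to H_1(P_t)=H$ is a direct summand, and the kernel is generated by the circles of $\partial N$ that are trivial in $P_t$. These circles vanish in $H'$, because $Q_a$ and $Q_b$ are tight. So $H_1(N)\to H'$ factors through a homomorphism $\varphi\colon H\to H'$.

A piece of $Q$ with heights sufficiently near $t$ can be pushed along the fibers of $p$ into one such $N$, staying within $L^\circ\cap f(L^\circ)$. It is then of type (b). Compactness of $[-1,1]$ proves the claim.

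**Step 2: Find the caps.** Take the maximal disks in $Q$ bounded by cutting circles, and let $S_0$ be the closure of their complement. Either $S_0$ is a single piece of genus one, or each piece in $S_0$ has a boundary circle essential in $Q$. In particular, each piece in $S_0$ has nonzero image in $H'$, so it is of type (b). Thus $S_0\subset L^\circ$.

Suppose that a circle of $\partial S_0$ is essential in its level. By Lemma 3.1.4, it represents a meridian $\mu\in\{\pm\mu_-,\pm\mu_+\}$. For the adjacent piece $S\subset S_0$ we have $\varphi(\mu)=0$, so $\varphi$ factors through $H/\langle\mu\rangle\cong\mathbb Z$. Hence $S$ does not have genus one, and it has a boundary circle $c$ essential in $Q$. Since $\varphi(c)$ is primitive in $H'$, the class $c$ generates $H/\langle\mu\rangle$. It then generates $\pi_1L$, contrary to assumption. So the disks are caps, and $S_0$ is a body.

**Step 3: Show that $\psi$ is injective.** If $S_0$ is a single piece, then $\varphi\psi$ is the identity. Otherwise some cutting circle $c$ is essential in $Q$. By tightness, $\psi(c)$ is primitive in $H$. If $\psi$ were not injective, $\psi(c)$ would generate its image. But this image maps onto $\pi_1L$, because $Q$ is a Heegaard torus. So $c$ would be generating, again contrary to assumption. ∎

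Let $\mathcal G\subset\mathcal S$ be the open set of surfaces whose preimage in $L$ is good.

**Corollary 3.4.2.** *The inclusion $\mathcal G\to\mathcal S$ is an equivalence.*

*Proof.* In the prism case, an element of $\mathcal D$ lifts to some $f\in\mathrm{Diff}(L)$ commuting with $\tau$. Then $\tau f(P_s)=f(P_{-s})$, and $\tau$ preserves goodness. So the interval of Theorem 3.1.3 is symmetric and contains $0$. Thus $\mathcal G=\mathcal S$.

In the lens case, (F1) shows that
$$e\colon\mathrm{Diff}(L)\times(-1,1)\to\mathcal S,\qquad e(f,s)=f(P_s),$$
is a surjective fibration. The open set $e^{-1}(\mathcal G)$ meets each $\{f\}\times(-1,1)$ in a nonempty interval. A partition of unity on the metrizable space $\mathrm{Diff}(L)$ gives a continuous function whose graph lies in $e^{-1}(\mathcal G)$. Both $e^{-1}(\mathcal G)$ and $e^{-1}(\mathcal S)$ deformation retract to this graph. The corollary follows by comparing the two fibrations. ∎

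# 4. Parameterization

Let $\mathcal U\subset\mathcal S$ consist of the surfaces whose preimage in $L$ is nearly level. For a generating slope $\sigma$, let $\mathcal U_\sigma$ consist of those whose preimage has a level curve of slope $\sigma$. These open sets cover $\mathcal G$, and the $\mathcal U_\sigma$ are pairwise disjoint by Lemma 3.1.5. We consider only slopes with $\mathcal U_\sigma\ne\emptyset$.

From now on we work in $M$. In the prism case, we use as levels only the images of the $P_t$ with $t\ne0$, which are embedded tori. Level curves descend to $M$ after a small change of height. So do bodies: take the maximal disks among the caps and their $\tau$-images. None of these disks is $\tau$-invariant, by Brouwer's theorem, so they project to disjoint caps in $M$.

## 4.1 Moving the caps off the cores

Let $\mathcal P=\{F\in\mathcal U:F\subset M^\circ\}$. This is the space of Lemma 2.1.1, so it is contractible.

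**Proposition 4.1.1.** *The inclusions $\mathcal P\to\mathcal U$ and $\mathcal P\cap\mathcal U_\sigma\to\mathcal U\cap\mathcal U_\sigma$ are equivalences.*

*Proof.* Let $S$ be a body showing that $F\in\mathcal U$. A *filling* of $S$ is a smooth closed surface consisting of $S$ and disks.

For $X=M$ or $M^\circ$, the exterior of $S$ in $X$ is irreducible, since $X$ is irreducible and the connected surface $S$ lies in no ball. By the disk case of (F3), the fillings of $S$ in $X$ form an empty or contractible space. (For $M^\circ$, use an exhaustion by compact $I$-bundles.)

Call $S$ *admissible* if it has a filling in $M^\circ$. Admissibility persists under small motions, and passes to smaller bodies.

**Step 1: Every $F\in\mathcal U$ has an admissible body.** We may assume that the finitely many levels containing $\partial S$ are transverse to $F$. Take the maximal disks in $F$ bounded by circles in these levels. Their boundaries lie in $S$ and are trivial in $F$, so their lifts vanish in $H$. These disks are therefore caps, and they define a body $S'\subset S$.

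The interior of $S'$ meets the chosen levels only in circles essential in $F$. By tightness, these circles are essential in the levels. So the disks that $\partial S'$ bounds in the levels miss the interior of $S'$. Attach these disks, innermost first, each time pushing the new disk and a collar of its boundary slightly off the level. The result is a closed surface in $M^\circ$, which fills a copy of $S'$ isotopic to $S'$ in $M^\circ$. Thus $S'$ is admissible.

**Step 2: Deform a family.** Let $F_x$, $x\in D^k$, be a family in $\mathcal U$ with $F_x\in\mathcal P$ for $x\in\partial D^k$. Triangulate $D^k$ so finely that each vertex $v$ has a continuous family of admissible bodies $S_v(x)\subset F_x$ over its closed star, with boundary circles at constant heights.

Over a simplex $\Delta$, put $S_\Delta(x)=\bigcap_{v\in\Delta}S_v(x)$. Any two caps are nested or disjoint, and the pattern is constant over $\Delta$. So $S_\Delta(x)$ is a continuous family of admissible bodies. If $\Delta'$ is a face of $\Delta$, then $S_{\Delta'}(x)\supset S_\Delta(x)$.

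By induction over skeleta, we construct a homotopy that over $\Delta$ moves $F_x$ into $M^\circ$ through fillings of $S_\Delta(x)$. Over $\partial D^k$, take the constant homotopy. For any other simplex $\Delta$, the homotopy already defined over $\partial\Delta$ consists of fillings of $S_\Delta(x)$. Make $S_\Delta(x)$ constant by diffeomorphisms supported in $M^\circ$. The homotopy then extends over $\Delta$, because the fillings in $M$ and the fillings in $M^\circ$ both form contractible spaces.

All these fillings belong to $\mathcal U$. A level curve of slope $\sigma$ is essential in $F_x$, so it lies in every body and is never moved. Hence a family in $\mathcal U_\sigma$ stays in $\mathcal U_\sigma$. ∎

## 4.2 Deforming to vertical families

In the prism case, Lemma 3.1.5 shows that $\tau$ preserves $\sigma$. Since $\tau$ interchanges the meridians, Lemma 2.3.2(1) shows that $\sigma$ is the Hopf slope. So in all cases the fibering of slope $\sigma$ is defined on $M$. Let $\mathcal V_\sigma\subset\mathcal S$ consist of its vertical surfaces.

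**Proposition 4.2.1.** *The inclusions $\mathcal V_\sigma\cap\mathcal U_\sigma\to\mathcal U_\sigma$ and $\mathcal P\cap\mathcal V_\sigma\cap\mathcal U_\sigma\to\mathcal P\cap\mathcal U_\sigma$ are equivalences.*

*Proof.* **Step 1: Families with marked curves.** Let $F_x$ be a family parameterized by a disk $B$, and vertical over $\partial B$. Suppose that it carries continuously varying disjoint level curves $c_1(x),\dots,c_n(x)$ of slope $\sigma$, at constant heights, with $n\ge1$. We deform it relative to $\partial B$ to a vertical family, keeping the $c_i$ level curves at those heights.

First, (F2) provides level-preserving isotopies that make all the $c_i$ fibers. They are already fibers over $\partial B$, and there nothing moves.

Near $c_i$, take linear coordinates $(\theta,y)$ on the levels, with $\theta$ running along the fibers. By transversality, $F_x$ is locally a graph $y=g(\theta,h)$. Deform $g$ linearly to its average over $\theta$, cutting off the deformation outside a uniformly small range of heights. This makes $F_x$ vertical near $c_i$, and does not change vertical surfaces.

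Since $B$ is a disk, a family of fiber-preserving diffeomorphisms supported in $M^\circ$ now makes $F_x$ constant on a small fibered neighborhood $\nu$ of $\bigcup c_i$. The rest of $F_x$ is a system of annuli in $M-\operatorname{int}\nu$, bounded by fixed fibers. There are no Möbius bands in the prism case: the core of such a band would lie outside $G_0$, and its square would generate $G_0$, making $G$ cyclic.

Lemma 2.1.2 deforms these annuli to vertical ones, relative to $\partial B$. Transporting the deformation back completes this step. For a family in $\mathcal P$, the same construction takes place in a compact $I$-bundle in $M^\circ$.

**Step 2: General families.** Let $F_x$, $x\in D^k$, be a family in $\mathcal U_\sigma$ or in $\mathcal P\cap\mathcal U_\sigma$, vertical over $\partial D^k$. Triangulate $D^k$ so finely that over each $k$-simplex we can choose a continuous family of level curves of slope $\sigma$ at a constant height.

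Mark each simplex with the curves chosen for all $k$-simplices containing it. Two such curves either coincide throughout the simplex or are disjoint throughout it, and we discard repetitions. A face of $\Delta$ carries all the marks of $\Delta$.

We construct a homotopy to a vertical family by induction over skeleta, carrying the marked curves along. It is constant over $\partial D^k$. If it is defined over $\partial\Delta$, then
$$B=(\Delta\times0)\cup(\partial\Delta\times[0,1])$$
is a disk of surfaces that carry the marks of $\Delta$, and it is vertical over $\partial B$. Step 1 extends the homotopy over $\Delta$. Every surface in the homotopy has a marked curve, so it belongs to $\mathcal U_\sigma$. ∎

## 4.3 Completing the proof

*Proof of Theorem 1.1.1.* The surfaces in $\mathcal V_\sigma$ are preimages of circles in the base that miss the cone points. By Sard's theorem, such a surface lies in $\mathcal U_\sigma$ unless its height is constant. The circles of constant height form a closed submanifold of dimension at most one in the infinite-dimensional manifold of circles. Deleting them changes no homotopy groups. Hence
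$$\mathcal V_\sigma\cap\mathcal U_\sigma\to\mathcal V_\sigma\qquad\text{and}\qquad\mathcal P\cap\mathcal V_\sigma\cap\mathcal U_\sigma\to\mathcal P\cap\mathcal V_\sigma$$
are equivalences.

The space $\mathcal P\cap\mathcal V_\sigma$ is the space of essential circles in an open annulus, or of one-sided circles in an open Möbius band. It is contractible by (F2). Propositions 4.1.1 and 4.2.1 now show that $\mathcal U$ and every $\mathcal U\cap\mathcal U_\sigma$ are contractible.

The space $\mathcal G$ is the union of the open sets $\mathcal U$ and $\coprod_\sigma\mathcal U_\sigma$. It is equivalent to their homotopy pushout, and so to the wedge of the $\mathcal U_\sigma$. By Proposition 4.2.1, $\mathcal U_\sigma$ is equivalent to $\mathcal V_\sigma$. There are two possibilities.

- **$\sigma$ is not a Hopf slope.** We are then in the lens case, and by Lemma 2.3.2(1) the base is a sphere with one or two cone points. A circle gives a Heegaard torus exactly when each side contains at most one cone point, and that torus is then isotopic to $\Sigma$. Thus $\mathcal V_\sigma$ is the space of circles in a plane, or of essential circles in an annulus. It is contractible.
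- **$\sigma$ is the Hopf slope.** Then $\mathcal V_\sigma$ is the space of circles in $S^2$, or of one-sided circles in $\mathbb{RP}^2$. By (F2) and Lemma 2.3.2(3), $\mathcal O\to\mathcal V_\sigma$ is an equivalence.

Outside the Hopf case, $\mathcal G$ is therefore contractible. So is $\mathcal S$, by Corollary 3.4.2, while $\mathcal O$ is a point by Lemma 2.3.2(2).

In the Hopf case, let $\sigma$ be the Hopf slope. All the inclusions
$$\mathcal O\to\mathcal V_\sigma\leftarrow\mathcal V_\sigma\cap\mathcal U_\sigma\to\mathcal U_\sigma\to\mathcal G\to\mathcal S$$
are equivalences of subspaces of $\mathcal S$.

In either case $\mathcal O\to\mathcal S$ is an equivalence, and Proposition 2.3.1 gives the theorem. ∎
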